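# The signature of a fibration modulo 8

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the signature modulo 8 of the total space of every oriented fibration of finite Poincaré complexes. The signature is multiplicative modulo 8 unless base and fibre both have dimension 2 mod 4. In that case the defect modulo 8 is four times an explicit Stiefel–Whitney number. We prove the Klaus–Teichner conjecture, and we find the exact set of possible defects for every pair of dimensions.

## 1. Introduction

All Poincaré complexes are finite. An *oriented Poincaré fibration*
$$F^d\longrightarrow E\xrightarrow{\ \pi\ }B^n$$
is a fibration whose base and fibre are connected oriented Poincaré complexes of positive dimension, with $\pi_1B$ preserving the orientation of $F$. Then $E$ is an oriented Poincaré complex. The *defect* of $\pi$ is $\sigma(E)-\sigma(B)\sigma(F)$.

For $d=2m$, let $H$ be the local system $H^m(F;\mathbb Z)/\text{torsion}$ on $B$, with its unimodular $(-1)^m$-symmetric form. Let $H_{\mathbb R}$ be the associated flat vector bundle. Meyer [M1] (see [RW, §2.4]) proved
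$$\sigma(E)=\sigma(B;H)\quad(d\text{ even}),\qquad \sigma(E)=0\quad(d\text{ odd}),\tag{1}$$
where $\sigma(B;H)$ is the signature of the cup product form on $H^{n/2}(B;H_{\mathbb R})$. For odd $m$ this involves a sign convention, which will not matter.

### Previous results

The defect vanishes if $\pi_1B$ acts trivially on $H^*(F;\mathbb R)$ [CHS]. It need not vanish in general, as Kodaira, Atiyah [At] and Hirzebruch showed. For surface bundles over surfaces its values are exactly the multiples of 4 [M2].

Hambleton, Korzeniewski and Ranicki [HKR] proved that the defect of every PL bundle is divisible by 4. Korzeniewski [Ko] extended this to some Poincaré fibrations, and Randal-Williams [RW] to all of them.

The motivation for [HKR] was the following conjecture from 2003.

**Conjecture (Klaus–Teichner).** If $\pi_1B$ acts trivially on $H^*(F;\mathbb Z/2)$, then the defect of an oriented Poincaré fibration is divisible by 8.

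An argument for $n\equiv d\equiv0\pmod4$ was proposed in [Ko], but it has a gap [R1]. Rovi [R2] proved divisibility by 8 when the action on $H\otimes\mathbb Z/4$ is trivial. She also expressed the general defect modulo 8 as an Arf invariant of a form built from the cohomology of $E$ and $B\times F$.

### New results

**Theorem A.** Let $F^d\to E\to B^n$ be an oriented Poincaré fibration. If $n\equiv d\equiv2\pmod 4$, then
$$\sigma(E)\equiv 4\,\big\langle w_2(H_{\mathbb R})\,w_{n-2}(B),[B]\big\rangle\pmod 8 .$$
In all other dimensions, with no hypothesis on the monodromy,
$$\sigma(E)\equiv\sigma(B)\,\sigma(F)\pmod 8 .$$

**Theorem B.** The Klaus–Teichner conjecture is true. More generally, let $X$ be a connected oriented Poincaré complex of dimension $2k$. Let $H$ be any local system of unimodular $(-1)^k$-symmetric forms over $\mathbb Z$ on $X$ such that $H/2$ is constant. Then
$$\sigma(X;H)\equiv\sigma(X)\,\sigma(H)\pmod 8,$$
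where $\sigma(H)$ is the signature of a stalk, taken to be $0$ for odd $k$.

**Theorem C.** Fix $n,d>0$. The set of defects of oriented Poincaré fibrations $F^d\to E\to B^n$ is
$$8\mathbb Z\ \text{ if } n\equiv d\equiv0\ (\mathrm{mod}\ 4),\qquad 4\mathbb Z\ \text{ if } n\equiv d\equiv2\ (\mathrm{mod}\ 4),\qquad \{0\}\ \text{ otherwise}.$$
Every such value is attained by a smooth bundle of closed manifolds.

Theorem B has an elementary proof, given in §2 and independent of the rest of the paper. The conjecture also follows from Theorem A, under a weaker hypothesis on the monodromy (Corollary 6.1).

When $B$ is a manifold, Theorem A can be extracted from the Atiyah–Meyer characteristic class formula for $\sigma(B;H)$. No such integral formula exists over a Poincaré complex, where the signature is not even multiplicative in finite covers. Following [RW], we use the Brumfiel–Morgan class instead. Modulo 8, its Whitney sum formula has extra terms involving an exotic characteristic class.

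There are three main new steps. We remove a torsion Pontryagin class by reducing the monodromy modulo 3 (§4). We show that the fibre integral of the de Rham class is concentrated in degree one (§5). We then remove the remaining exotic term by comparison with a double cover (§6).

## 2. Proof of Theorem B

The local system $H/2$ of a fibration is a subquotient of $H^m(F;\mathbb Z/2)$. So the conjecture follows from (1) and the general statement, which we now prove. We may assume $k\geq1$.

Like [Ko] and [R2], we use a twisted Pontryagin square. We compute exactly how it differs from the untwisted one.

### Brown invariants

Let $U$ be a finite-dimensional $\mathbb F_2$-space with a nondegenerate symmetric form. Let $P:U\to\mathbb Z/4$ satisfy $P(x+y)=P(x)+P(y)+2\,x\cdot y$. Its Brown invariant $\beta(P)\in\mathbb Z/8$ is defined by
$$\sum_{x\in U} (\sqrt{-1})^{P(x)}=|U|^{1/2}\exp\big(2\pi\sqrt{-1}\,\beta(P)/8\big).$$
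We use two standard properties [Br].

* If $P$ vanishes on a subspace $T$, the induced function on $T^\perp/T$ has the same invariant.
* If $U=\Lambda/2$ for a unimodular symmetric lattice $\Lambda$, and $P(x)=x\cdot x \bmod 4$, then $\beta(P)=\sigma(\Lambda)\bmod 8$.

### The twisted Pontryagin square

Take $X$ to be a simplicial complex with ordered vertices, and fix a fundamental cycle. Use a maximal tree to identify the stalks at all vertices with one lattice $(H_0,\lambda)$. Transport along an edge $uv$, from $v$ to $u$, then has the form
$$g_{uv}=1+2A_{uv}.$$
Given a basis $(e_i)$ of $H_0$, put $a_{ij}(uv)=\lambda(e_i,A_{uv}e_j)\bmod2$. The identity $g_{uv}g_{vw}=g_{uw}$ shows that each $a_{ij}$ is a mod 2 cocycle. Since $g_{uv}$ is an isometry, $a_{ij}=a_{ji}$.

Regard a twisted cochain as taking its value at the first vertex of each simplex. Then $C^*(X;H)=C^*(X;H_0)$ as groups, and
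$$\delta_Hx=\delta x+2A\cup x.$$
For a $k$-cochain $x=\sum x_ie_i$, the twisted cup square is
$$\lambda(x\cup_Hx)(u_0\dots u_{2k})=\lambda\big(x(u_0\dots u_k),\,g_{u_0u_k}\,x(u_k\dots u_{2k})\big).$$
If $\delta x\equiv0\bmod2$, define
$$P_H(x)=\big\langle\lambda(x\cup_Hx)+\lambda(\delta_Hx\cup_1x),[X]\big\rangle\in\mathbb Z/4,$$
using Steenrod's untwisted product $\cup_1$.

Let $P_0$ be the same expression for the constant system $H_0$. If $\lambda$ is diagonal with entries $\varepsilon_i=\pm1$, then $P_0(x)=\sum\varepsilon_i\langle\mathcal P(x_i),[X]\rangle$, where $\mathcal P$ is the classical Pontryagin square. If $k$ is odd and $x=\sum(x_ie_i+x_i'f_i)$ in a symplectic basis, the coboundary formulas for $\cup_1$ and $\cup_2$ give $P_0(x)=2\sum\langle x_ix_i',[X]\rangle$.

These two cases suffice. For even $k$ we may add the constant system $\langle1\rangle\oplus\langle-1\rangle$, which makes $H_0$ odd and indefinite, hence diagonalisable.

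**Lemma 2.1.** $\displaystyle P_H(x)=P_0(x)+2\sum_i\langle a_{ii}\,\mathrm{Sq}^{k-1}x_i,[X]\rangle.$

*Proof.* For a 1-cochain $a$ and a $k$-cochain $y$, we have $(a\cup_1y)(u_0\dots u_k)=a(u_0u_k)\,y(u_0\dots u_k)$ modulo 2. Hence $P_H(x)-P_0(x)$ is twice the value on $[X]$ of
$$\sum_{i,j}\Big[(a_{ij}\cup_1x_i)\cup x_j+(a_{ij}\cup x_j)\cup_1x_i\Big].$$
The Hirsch formula modulo 2 reads
$$(a\cup y)\cup_1z=a\cup(y\cup_1z)+(a\cup_1z)\cup y.$$
It reduces the sum to $\sum_{i,j}a_{ij}\cup(x_j\cup_1x_i)$. For $i\ne j$, the terms $(i,j)$ and $(j,i)$ add up to $\delta\big(a_{ij}\cup(x_i\cup_2x_j)\big)$. Finally, $x_i\cup_1x_i$ represents $\mathrm{Sq}^{k-1}x_i$. ∎

In particular, $P_H$ is a well-defined quadratic function on $U=H^k(X;H/2)$ refining the cup product form. The next lemma is Morita's theorem [Mo] with local coefficients.

**Lemma 2.2.** $\beta(P_H)\equiv\sigma(X;H)\pmod8$.

*Proof.* If $\delta_Hx=0$, then $P_H(x)$ is the self-intersection of $x$ modulo 4. So $P_H$ vanishes on the image $T\subset U$ of the torsion of $H^k(X;H)$, and the image of $H^k(X;H)$ lies in $T^\perp$.

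By duality, $H^k(X;H)$ and $H^{k+1}(X;H)$ have isomorphic torsion subgroups. Counting dimensions shows that the image of $H^k(X;H)$ is all of $T^\perp$. Thus $T^\perp/T=\Lambda/2$ for the unimodular lattice $\Lambda=H^k(X;H)/\text{torsion}$. Now apply the two properties of $\beta$. ∎

### The case of even $k$

Let $\mathbb Z^{a}$ denote the rank one system with sign character $a\in H^1(X;\mathbb Z/2)$. By Lemma 2.1, the systems $H$ and $\bigoplus_i\langle\varepsilon_i\rangle\otimes\mathbb Z^{a_{ii}}$ have the same quadratic function. Let $X_i\to X$ be the double cover classified by $a_{ii}$. Lemma 2.2 gives
$$\sigma(X;H)\equiv\sum_i\varepsilon_i\,\sigma(X;\mathbb Z^{a_{ii}})=\sum_i\varepsilon_i\big(\sigma(X_i)-\sigma(X)\big)\pmod8.$$
The signature of Poincaré complexes is multiplicative modulo 8 in finite covers [HKR, §11]. So $\sigma(X_i)\equiv2\sigma(X)$, and the sum is congruent to $\sigma(H)\sigma(X)$.

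### The case of odd $k$

Use a symplectic basis $e_i,f_i$, and put $a_i=\lambda(e_i,Ae_i)$ and $b_i=\lambda(f_i,Af_i)$ modulo 2. Let $v_j$ be the Wu classes of $X$. They vanish for odd $j$.

For $a$ of degree one, $\mathrm{Sq}^{-1}a=a+a^2+a^4+\cdots$. Wu's formula therefore gives, for $y$ of degree $k$,
$$\langle a\,\mathrm{Sq}^{k-1}y,[X]\rangle=\sum_{j\geq0}\langle a^{2^j}v_{k-2^j}\,y,[X]\rangle=\langle a\,v_{k-1}\,y,[X]\rangle .$$
By Lemma 2.1,
$$P_H(x)=2\sum_i\big\langle(x_i+b_iv_{k-1})(x_i'+a_iv_{k-1})+a_ib_iv_{k-1}^2,[X]\big\rangle.$$
Translating the variables in the Gauss sum yields
$$\beta(P_H)=4\Big\langle v_{k-1}^2\sum_ia_ib_i,[X]\Big\rangle.$$

It remains to show that $\sum a_ib_i=0$ in cohomology. Write
$$g_{uv}=\begin{pmatrix}S_{uv}&2Y_{uv}\\2Z_{uv}&*\end{pmatrix}.$$
Then $S_{uw}=S_{uv}S_{vw}+4Y_{uv}Z_{vw}$ and $S\equiv1\bmod2$. Hence
$$\det S_{uw}\equiv\det S_{uv}\,\det S_{vw}\,\big(1+4\operatorname{tr}(Y_{uv}Z_{vw})\big)\pmod8.$$
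Modulo 2, the matrices $Y$ and $Z$ are symmetric, with diagonal entries $b_i$ and $a_i$. So the trace is congruent to $\sum_i b_i(uv)a_i(vw)$.

Choose a homomorphism $\epsilon:(\mathbb Z/8)^\times\to\mathbb Z/2$ with $\epsilon(5)=1$. Then $\sum b_i\cup a_i=\delta(\epsilon(\det S))$. Thus $\beta(P_H)=0$, and Theorem B follows from Lemma 2.2. ∎

## 3. The Brumfiel–Morgan class

A *$\mathbb Z/8$-Poincaré complex* is an oriented Poincaré pair whose boundary is identified with eight copies of one closed oriented Poincaré complex, possibly empty. Gluing the eight copies together gives a space $X$ with a Spivak fibration $\nu_X$ and a fundamental class with $\mathbb Z/8$ coefficients. Its signature $\sigma(X)$ is that of the pair. Smooth $\mathbb Z/8$-manifolds are defined in the same way, and their bordism theory is $MSO_*(-;\mathbb Z/8)$.

For a stable spherical fibration $\nu$ with Thom class $u$, define $V(\nu)=\sum v_j(\nu)$ by $\mathrm{Sq}^{-1}u=V(\nu)u$. Put
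$$w(\nu)=\mathrm{Sq}\,V(\nu),\qquad D(\nu)=V(\nu)\,\mathrm{Sq}^1V(\nu).$$
With this convention, $V(\nu_X)$ and $w(\nu_X)$ are the usual Wu and Stiefel–Whitney classes of $X$. Both $V$ and $w$ are multiplicative, and $v_j(\nu)=0$ for odd $j$ when $\nu$ is oriented.

The *de Rham class* $R$ is the part of $D$ in degrees $1\bmod4$. Let $\iota$ be the map on cohomology induced by the inclusion $\mathbb Z/2\to\mathbb Z/8$.

**Theorem 3.1** (Brumfiel–Morgan [BM, Theorem I and §8]; see also [TW], [Hu]). There are classes $l=1+\cdots\in H^{4*}(BSG;\mathbb Z/8)$ and $K\in H^{4*+3}(BSG;\mathbb Z/2)$ with the following properties.

1. $\sigma(X)\equiv\langle l(\nu_X),[X]\rangle\pmod 8$ for every $\mathbb Z/8$-Poincaré complex $X$.
2. The mod 2 reduction of $l$ is $V^2$.
3. On $BSO$, the class $K$ vanishes and $l$ lifts to a $\mathbb Z_{(2)}$-class. On the normal bundle of a manifold, this lift is rationally the Hirzebruch class of the manifold.
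4. $l(\nu\oplus\nu')=l(\nu)\,l(\nu')+\iota\big(K(\nu)R(\nu')+R(\nu)K(\nu')\big)$.

Property 1 shows again that the signature is multiplicative modulo 8 in finite covers, including covers of $\mathbb Z/8$-manifolds.

By (1), it suffices to prove Theorem A when $d=2m$ and $n\equiv d\pmod 4$. We assume this through §6.

The fibration has a fibrewise Spivak fibration $\nu_\pi$ over $E$, compatible with pullback, and $\nu_E=\pi^*\nu_B\oplus\nu_\pi$ ([Kl, Theorem I], [RW, §6]). The same splitting holds for the pullback $E_W$ of $E$ to a closed manifold or $\mathbb Z/8$-manifold $W\to B$.

We write $l(X)=l(\nu_X)$ and $l(\pi)=l(\nu_\pi)$, use the same notation for the other classes, and suppress pullbacks. Let $\pi_!$ denote integration over the fibre, and set
$$l_\pi=\pi_!\,l(\pi),\qquad K_\pi=\pi_!K(\pi),\qquad R_\pi=\pi_!R(\pi).$$
Theorem 3.1 gives
$$\sigma(E)\equiv\big\langle l(B)\,l_\pi+\iota\big(R(B)K_\pi+K(B)R_\pi\big),[B]\big\rangle\pmod8.\tag{2}$$
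We now compute the three fibre integrals.

We use two standard facts. First, $MSO_{(2)}$ is a wedge of Eilenberg–Mac Lane spectra, so every $\mathbb Z/8$-homology class is represented by a $\mathbb Z/8$-manifold. Second, $H^j(-;\mathbb Z/8)=\operatorname{Hom}(H_j(-;\mathbb Z/8),\mathbb Z/8)$.

## 4. The fibre integrals of $l$ and $K$

**Lemma 4.1.** If $W\to B$ is a $\mathbb Z/8$-manifold with $\dim W\equiv d\pmod4$, then $\sigma(E_W)\equiv\sigma(W;H)\pmod8$.

*Proof.* The real cochains of the fibres form a local system $\mathcal C$ of symmetric Poincaré complexes. Its truncation $\mathcal D=\tau^{\le m}\mathcal C$ maps to both $\mathcal C$ and $H_{\mathbb R}[-m]$.

The complex $\mathcal D\otimes\mathcal D$ has cohomology only in degrees at most $d$. So a symmetric pairing $\mathcal D\otimes\mathcal D\to\mathbb R[-d]$ is determined, up to contractible choice, by its effect on top cohomology. The two pairings induced on $\mathcal D$ therefore agree. Checking on cohomology, they identify the cofibre of $\mathcal D\to\mathcal C\oplus H_{\mathbb R}[-m]$ with the $d$-dual of $\mathcal D$. Thus $\mathcal D$ is a fibrewise algebraic cobordism from $\mathcal C$ to $H_{\mathbb R}[-m]$.

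Let $\overline W$ be the manifold with boundary underlying $W$. Taking cochains over $\overline W$ gives a cobordism of Poincaré pairs. By Novikov additivity and cobordism invariance, $\sigma(E_W)-\sigma(W;H)$ is, up to sign, the signature of the boundary cobordism $C^*(\partial\overline W;\mathcal D)$. This cobordism is a sum of eight identical pieces. ∎

A symplectic vector bundle has a compatible complex structure, unique up to homotopy, and hence has Chern classes.

**Proposition 4.2.** Let $W$ be a $\mathbb Z/8$-manifold of dimension $2k$. Let $\mathcal V$ be a flat real vector bundle on $W$ with a parallel nondegenerate $(-1)^k$-symmetric form. Then
$$\sigma(W;\mathcal V)\equiv\langle l(W)\,\Theta(\mathcal V),[W]\rangle\pmod8,$$
where
$$\Theta(\mathcal V)=\begin{cases}\sigma(\mathcal V)+4\sum_{j\ge0}p_1(\mathcal V)^{2^j}&k\text{ even},\\[2pt]4c_1(\mathcal V)&k\text{ odd}.\end{cases}$$

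*Proof.* For a complex vector bundle $\zeta$ on $W$, let $\operatorname{ind}(W,\zeta)\in\mathbb Z/8$ be the mod 8 index of the signature operator twisted by $\zeta$ [FM]. It is the Atiyah–Patodi–Singer index formed with identical data on the eight boundary pieces. It depends only on the symbol, is a bordism invariant, and is multiplicative for products with closed manifolds.

For even $k$, split $\mathcal V=\mathcal V^+\oplus\mathcal V^-$ into definite subbundles, and put $\xi=(\mathcal V^+-\mathcal V^-)\otimes\mathbb C$. For odd $k$, put $\xi=\overline{\mathcal V}-\mathcal V$, using a compatible complex structure.

The signature operator with coefficients in $\mathcal V$ has the symbol class of the signature operator twisted by $\xi$ [At, M1]. Its Atiyah–Patodi–Singer index differs from $\sigma(W;\mathcal V)$ by an integer contribution from each boundary piece [APS]. Hence, as in [RW, §3.6],
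$$\sigma(W;\mathcal V)\equiv\operatorname{ind}(W,\xi)\pmod 8.$$

Let $s_j(\zeta)$ be the integral class given by the $j$th power sum of the Chern roots. Define
$$\mathrm{Ch}(\zeta)=\operatorname{rk}\zeta+\sum_{j\ge1}\frac{2^j}{j!}\,s_j(\zeta).$$
The 2-adic valuation of $2^j/j!$ is the number $\alpha(j)$ of ones in the binary expansion of $j$. So $\mathrm{Ch}$ is an additive class with $\mathbb Z_{(2)}$ coefficients. We claim that
$$\operatorname{ind}(W,\zeta)=\langle l(W)\,\mathrm{Ch}(\zeta),[W]\rangle.$$

Both sides are homomorphisms on $MSO_{2k}(BU(r);\mathbb Z/8)$. The $MSO$-module $MSO\wedge BU(r)_+$ is free on classes $(P,\zeta)$, where $P$ is a product of complex projective spaces. So the group is generated by products $T\times(P,\zeta)$, with $T$ a $\mathbb Z/8$-manifold. On these, both sides equal $\sigma(T)\operatorname{ind}(P,\zeta)$, by Theorem 3.1 and the index theorem on $P$. This proves the claim.

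It remains to reduce $\mathrm{Ch}(\xi)$ modulo 8. For odd $k$,
$$\mathrm{Ch}(\xi)=-2\sum_{j\text{ odd}}\frac{2^j}{j!}s_j(\mathcal V)\equiv4c_1(\mathcal V),$$
because $\alpha(j)\ge2$ for odd $j\ge3$.

For even $k$, consider any real bundle $\gamma$. Up to elements of order 2, $s_j(\gamma\otimes\mathbb C)$ is zero for odd $j$, and is twice the $(j/2)$th power sum of the Pontryagin roots for even $j$. The elements of order 2 are killed by $2^j/j!$. So modulo 8 only $j=2,4,8,\dots$ contribute, and
$$\mathrm{Ch}(\gamma\otimes\mathbb C)-\operatorname{rk}\gamma\equiv4\sum_{j\geq0}p_1(\gamma)^{2^j}=:\varphi(\gamma)\pmod8.$$
The class $\varphi$ is additive and satisfies $2\varphi=0$. Therefore
$$\mathrm{Ch}(\xi)\equiv\sigma(\mathcal V)+\varphi(\mathcal V^+)-\varphi(\mathcal V^-)=\sigma(\mathcal V)+\varphi(\mathcal V).\qquad∎$$

The class $p_1$ of a flat bundle is torsion, so it contributes nothing over a closed manifold. Over a Poincaré complex, $l(B)$ need not lift to an integral class, and we need the following stronger statement.

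**Proposition 4.3.** If $H$ is a local system of unimodular symmetric forms over $\mathbb Z$ on a connected complex, then $4p_1(H_{\mathbb R})=0$ in cohomology with $\mathbb Z/8$ coefficients.

*Proof.* Recall that $p_1$ is additive up to elements of order 2, and that $4p_1=\iota(w_2^2)$ with $\mathbb Z/8$ coefficients.

*Step 1: signed permutation systems.* Let $\mathcal V$ be the permutation system of an $r$-fold cover $W'\to W$ of a four-dimensional $\mathbb Z/8$-manifold. Proposition 4.2 gives
$$\sigma(W')=\sigma(W;\mathcal V)\equiv r\,\sigma(W)+\langle4p_1(\mathcal V),[W]\rangle .$$
Since $\sigma(W')\equiv r\sigma(W)$, the last term vanishes. Thus $4p_1=0$ modulo 8 for every permutation system. A signed permutation system is the difference of two permutation systems, so the same holds for it.

*Step 2: reduction modulo 3.* After adding $\det H$ and constant summands, we may assume that $H$ has odd rank $N=2t+1\geq3$ and monodromy in $SO(H_0)$, where $H_0$ is a stalk.

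Let $\mathcal O\subset\mathbb C$ be a strict henselisation of $\mathbb Z_{(3)}$. Its residue field is $\overline{\mathbb F}_3$. The map of group schemes $\operatorname{Spin}(H_0)\to SO(H_0)$ is a central étale double cover over $\mathbb Z[\frac12]$. It is therefore surjective, with kernel $\{\pm1\}$, on points over each of $\mathcal O$, $\mathbb C$ and $\overline{\mathbb F}_3$. The maps $\mathbb C\leftarrow\mathcal O\to\overline{\mathbb F}_3$ identify the pullbacks of these three extensions to the integral group.

Over $\mathbb C$, the extension class is $w_2$ of the positive definite real form $H^+\oplus\sqrt{-1}\,H^-$ of $H\otimes\mathbb C$. This real bundle is isomorphic to $H_{\mathbb R}$. Hence $w_2(H_{\mathbb R})$ is pulled back from the class
$$\omega\in H^2(G;\mathbb Z/2),\qquad G=SO(H_0/3),$$
of the spin extension over $\overline{\mathbb F}_3$. It suffices to prove $\iota(\omega^2)=0$.

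*Step 3: a subgroup of odd index.* Since $N$ is odd, the form $H_0/3$ is a scalar multiple of the standard form. So we may identify $G$ with $SO_N(\mathbb F_3)$, compatibly with $\omega$. Now
$$|O_N(\mathbb F_3)|=2\cdot3^{t^2}\prod_{j=1}^t(3^{2j}-1)$$
has 2-adic valuation $1+3t+\operatorname{ord}_2(t!)$, as does $2^NN!$. Thus the subgroup $G_0\subset G$ of signed permutation matrices of determinant one has odd index.

Apply Step 2 to the standard lattice $\mathbb Z^N$. It shows that $\omega|_{G_0}$ is $w_2$ of the real signed permutation representation. By Step 1, $\iota(\omega^2)$ restricts to zero on $G_0$. Restriction to a subgroup of odd index is injective with $\mathbb Z/8$ coefficients, so $\iota(\omega^2)=0$. ∎

**Proposition 4.4.** We have $K_\pi=0$ and
$$l_\pi=\begin{cases}\sigma(F)&d\equiv0\pmod4,\\ \iota\big(w_2(H_{\mathbb R})\big)&d\equiv2\pmod4.\end{cases}$$

*Proof.* The stated value of $l_\pi$ is $\Theta(H_{\mathbb R})$, by Proposition 4.3 and the congruence $c_1\equiv w_2\bmod2$. Put $\mu=l_\pi-\Theta(H_{\mathbb R})$. This class lives in degrees $d\bmod4$, and $K_\pi$ lives in degrees $d-1\bmod4$.

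Let $f:W\to B$ be a $\mathbb Z/8$-manifold of any dimension $r\equiv d\pmod4$. Compute $\sigma(E_W)$ by Theorem 3.1, using $K(W)=0$. Compute it again by Lemma 4.1 and Proposition 4.2. Comparing the results gives
$$\big\langle l(W)\,\mu+\iota(R(W)K_\pi),[W]\big\rangle=0.$$
Suppose inductively that $\mu$ vanishes below degree $r$ and $K_\pi$ vanishes below degree $r-5$. Write subscripts for degrees. Since $R_1=0$, the equation becomes
$$\big\langle\mu_r+\iota\big(R_5(W)\,(K_\pi)_{r-5}\big),[W]\big\rangle=0.\tag{3}$$

On closed oriented 5-manifolds $R_5$ evaluates to $w_2w_3$, which detects $MSO_5=\mathbb Z/2$. As $MSO_{(2)}$ is a wedge of Eilenberg–Mac Lane spectra, the map
$$(u,\,uR_5):MSO_{(2)}\longrightarrow H\mathbb Z_{(2)}\vee\Sigma^5H\mathbb Z/2$$
has a section. So we can choose a closed $W$ with $f_*[W]=0$ and with $f_*(R_5(W)\cap[W])$ any prescribed element of $H_{r-5}(B;\mathbb Z/2)$. Then (3) gives $(K_\pi)_{r-5}=0$. Applying (3) to all $\mathbb Z/8$-manifolds now gives $\mu_r=0$. ∎

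## 5. The fibre integral of the de Rham class

Coefficients in this section are $\mathbb Z/2$. Part (a) below is a form of an identity of Lusztig, Milnor and Peterson [LMP].

**Lemma 5.1.** Let $X$ be a Poincaré complex of dimension $N$.

(a) If $N$ is odd, then $\langle D(X),[X]\rangle=\langle v_2w_{N-2},[X]\rangle$. Here $X$ need not be orientable.

(b) If $N\geq4$ is even, $X$ is oriented and $\chi(X)$ is even, then $\langle v_2w_{N-2},[X]\rangle=0$.

*Proof.* We use the vanishing of $v_j$ for $2j>N$, and the relation
$$\mathrm{Sq}^2\mathrm{Sq}^j=\tbinom{j-1}2\mathrm{Sq}^{j+2}+\mathrm{Sq}^{j+1}\mathrm{Sq}^1\qquad(j\geq1).$$

(a) Both sides vanish for $N=1,3$. Let $N=2s+1\geq5$. The top component of $D(X)$ is $v_s\mathrm{Sq}^1v_s$, and $w_{N-2}=\mathrm{Sq}^{s-1}v_s$. Since $\mathrm{Sq}^{s+1}v_s=0$,
$$v_2w_{N-2}=\mathrm{Sq}^2\mathrm{Sq}^{s-1}v_s=\mathrm{Sq}^s\mathrm{Sq}^1v_s=v_s\mathrm{Sq}^1v_s.$$

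(b) Let $N=2s$, so that $w_{N-2}=v_{s-1}^2+\mathrm{Sq}^{s-2}v_s$. By orientability,
$$\mathrm{Sq}^2(v_{s-1}^2)=\mathrm{Sq}^1(v_{s-1}\mathrm{Sq}^1v_{s-1})=0.$$
If $s$ is odd, then $v_s=0$ and we are done. If $s$ is even, then $\mathrm{Sq}^{s-1}\mathrm{Sq}^1v_s=v_{s-1}\mathrm{Sq}^1v_s=0$. So $\mathrm{Sq}^2\mathrm{Sq}^{s-2}v_s$ is a multiple of $v_s^2$, which evaluates to $\chi(X)\equiv 0$. ∎

**Lemma 5.2.** Let $M\to B$ be a map from a closed manifold, and let $X=E_M$. Then $w_j(\pi)$ vanishes on $X$ for $j>d$.

*Proof.* The fibre product $Y=X\times_MX$ is a Poincaré complex with
$$w(Y)=w(M)\cdot\mathrm{pr}_1^*w(\pi)\cdot\mathrm{pr}_2^*w(\pi).$$
The diagonal $\Delta:X\to Y$ has a Gysin map $\Delta_!$ of degree $d$. It is injective because $\mathrm{pr}_1\Delta=\mathrm{id}$. Wu's formula on $X$ and $Y$ gives the usual Riemann–Roch identity
$$\mathrm{Sq}(\Delta_!1)=\Delta_!\big(\Delta^*w(Y)\cdot w(X)^{-1}\big)=\Delta_!w(\pi).$$
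Since $\Delta_!1$ has degree $d$, we have $\mathrm{Sq}^j\Delta_!1=0$ for $j>d$. ∎

**Proposition 5.3.** The total class $\pi_!D(\pi)$ equals
$$a_\pi:=\pi_!\big(v_2(\pi)\,w_{d-1}(\pi)\big)\in H^1(B;\mathbb Z/2).$$
Hence $R_\pi=a_\pi$ if $d\equiv0\pmod4$, and $R_\pi=0$ if $d\equiv2\pmod4$.

*Proof.* Put $b=\pi_!(v_2(\pi)w_d(\pi))\in H^2(B;\mathbb Z/2)$. We first show that $\mathrm{Sq}^1b=0$.

Let $S\to B$ be a closed oriented surface. Then $V(S)=1$, and $\chi(E_S)=\chi(S)\chi(F)$ is even. Lemma 5.1(b) for $E_S$ gives $\langle b,[S]\rangle=0$. Thus $b$ vanishes on $H_2(B;\mathbb Z)$ and lies in $\operatorname{Ext}(H_1(B;\mathbb Z),\mathbb Z/2)$. Such classes lift to integral cohomology, so $\mathrm{Sq}^1b=0$.

Now let $M\to B$ be a closed manifold of odd dimension $r$, not necessarily orientable. Let $X=E_M$ and $N=r+d$. We compute both sides of Lemma 5.1(a) for $X$.

We have $D(X)=D(M)V(\pi)^2+V(M)^2D(\pi)$. Reducing Proposition 4.4 modulo 2 gives $\pi_!V(\pi)^2=\chi(F)$. Hence
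$$\langle D(X),[X]\rangle=\chi(F)\langle D(M),[M]\rangle+\langle V(M)^2\,\pi_!D(\pi),[M]\rangle.\tag{4}$$

On the other side, $v_2(X)=v_2(M)+v_2(\pi)$. Lemma 5.2 and $w_r(M)=0$ give
$$w_{N-2}(X)=w_{r-1}(M)\,w_{d-1}(\pi)+w_{r-2}(M)\,w_d(\pi).$$
Since $\pi_!w_d(\pi)=\chi(F)$, we obtain
$$\langle v_2w_{N-2}(X),[X]\rangle=\big\langle\chi(F)\,v_2w_{r-2}+w_{r-1}\,a_\pi+w_{r-2}\,b,\ [M]\big\rangle,\tag{5}$$
where the Wu and Stiefel–Whitney classes on the right are those of $M$.

The first terms of (4) and (5) agree, by Lemma 5.1(a) for $M$. The last term of (5) vanishes. Indeed, for odd $r\geq3$ we have $w_{r-2}=\mathrm{Sq}^1w_{r-3}+w_1w_{r-3}$, so
$$w_{r-2}\,b=\mathrm{Sq}^1(w_{r-3}b)+w_1w_{r-3}b=0.$$
Finally, $w_{r-1}=v_{(r-1)/2}^2$ is the component of $V(M)^2$ in degree $r-1$. We conclude that
$$\big\langle V(M)^2\,(\pi_!D(\pi)-a_\pi),[M]\big\rangle=0$$
for every odd-dimensional $M\to B$.

The class $\pi_!D(\pi)-a_\pi$ lives in odd degrees. By Thom's theorem, every mod 2 homology class is represented by a manifold. So this class cannot have a lowest nonzero component, and it vanishes.

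The last assertion follows because $R_\pi$ is the part of $\pi_!D(\pi)$ in degrees $1-d\bmod4$. ∎

## 6. Proof of Theorem A

Suppose first that $d\equiv2\pmod4$ and $n=2k$ with $k$ odd. Substituting Propositions 4.4 and 5.3 into (2) gives
$$\sigma(E)\equiv\big\langle l(B)\,\iota(w_2(H_{\mathbb R})),[B]\big\rangle=4\big\langle v_{k-1}(B)^2\,w_2(H_{\mathbb R}),[B]\big\rangle.\tag{6}$$
Since $v_k(B)=0$, we have $v_{k-1}(B)^2=w_{n-2}(B)$. This is the stated formula.

Now suppose that $n\equiv d\equiv0\pmod4$. The same substitution gives
$$\sigma(E)-\sigma(B)\sigma(F)\equiv4\,\langle K(B)\,a_\pi,[B]\rangle\pmod8.\tag{7}$$
We show that $\langle K(B)\,a,[B]\rangle=0$ for every $a\in H^1(B;\mathbb Z/2)$.

Let $\widetilde B\to B$ be the double cover classified by $a$. Let $C_2$ act on $\mathbb{CP}^2$ by complex conjugation, and form the oriented fibration
$$\pi':E'=\widetilde B\times_{C_2}\mathbb{CP}^2\longrightarrow B.$$
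The mapping torus of conjugation is the Dold manifold $P(1,2)$, which has $w_2w_3\neq0$. Evaluating on loops in $B$ therefore shows that $a_{\pi'}=a$.

Conjugation acts by $-1$ on $H^2(\mathbb{CP}^2)$. By (1) and multiplicativity modulo 8 in covers,
$$\sigma(E')=\sigma(\widetilde B)-\sigma(B)\equiv\sigma(B)\pmod8.$$
Applying (7) to $\pi'$ gives $\langle K(B)\,a,[B]\rangle=0$. Taking $a=a_\pi$ and returning to (7) for $\pi$ completes the proof. ∎

**Corollary 6.1.** Suppose that $d\equiv2\pmod4$ and that the monodromy preserves a quadratic refinement $H/2\to\mathbb Z/2$ of the intersection form. Then $\sigma(E)\equiv0\pmod8$.

*Proof.* After adding a constant summand of rank two to $H$, we may assume that the refinement has Arf invariant zero. This does not change $w_2(H_{\mathbb R})$. The monodromy then lies in the theta subgroup $\Gamma_\theta\subset Sp_{2g}(\mathbb Z)$.

The class $w_2(H_{\mathbb R})=c_1\bmod2$ is pulled back from the class of the metaplectic double cover of $\Gamma_\theta$. The transformation law of the theta function [Mu, II.5] gives a character of this cover with values in the eighth roots of unity, nontrivial on the kernel $\{\pm1\}$. So the extension splits after pushing out along $\mathbb Z/2\to\mathbb Z/8$. That is, $\iota(w_2(H_{\mathbb R}))=0$. Now apply (6). ∎

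## 7. Proof of Theorem C

Theorem A and (1) show that the defects lie in the stated sets. Multiplying the base or the fibre by $\mathbb{CP}^2$ does not change the defect. So it suffices to realise all the stated values for $(n,d)=(2,2)$ and $(4,4)$. The first case is Meyer's theorem [M2].

For the second, let $MTSO(d)$ be the Thom spectrum of the negative of the universal bundle over $BSO(d)$. We use two known results.

* There is a cofibre sequence [GMTW, §3]
$$MTSO(5)\xrightarrow{p}\Sigma^\infty BSO(5)_+\xrightarrow{t}MTSO(4)\xrightarrow{s}\Sigma MTSO(5).$$
Here $s$ is induced by $BSO(4)\to BSO(5)$, and $t$ is the Pontryagin–Thom map of the universal linear $S^4$-bundle.
* Let $F_g=\mathbb{CP}^2\,\#\,g(S^2\times S^2)$. The Pontryagin–Thom map from $\operatorname{hocolim}_gB\mathrm{Diff}(F_g,D^4)$ to a component of $\Omega^\infty MTSO(4)$ is a homology isomorphism. This is [GRW, Theorem 1.5], which applies because the tangent map $F_g\to BSO(4)$ is 2-connected.

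**Step 1: a class of signature 8 in $\pi_3MTSO(5)$** (compare [AD]). Let $M$ be the connected sum of eight copies of $\mathbb{HP}^2$. On the complement of a disc in $\mathbb{HP}^2$, the stable tangent bundle lifts to $BSO(5)$. The obstruction to extending the lift lies in
$$\pi_7(SO/SO(5))\cong\pi_7^s(\mathbb{RP}^\infty/\mathbb{RP}^4).$$
The Atiyah–Hirzebruch spectral sequence for this group has three terms, each $\mathbb Z/2$. So its order divides 8.

The obstruction for $M$ is eight times that for $\mathbb{HP}^2$, and hence vanishes. Thus $M$ represents a class $x\in\pi_3MTSO(5)$ of signature 8.

**Step 2: lifting over $\mathbb{CP}^2$.** The reduced group $\widetilde\pi_3^s(BSO(5))$ vanishes. Indeed, $H_3(BSO(5);\mathbb Z)=0$, so the group is generated by $\eta$ times the generator of $\pi_2BSO(5)$. That generator extends over $\mathbb{CP}^2$, so the product is zero. Hence $p_*x\in\pi_3^s=\mathbb Z/24$.

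The composite of $t$ with $MTSO(4)\to\Sigma^\infty BSO(4)_+\to S^0$ has degree $\chi(S^4)=2$ on the bottom cell. Since $t_*p_*x=0$, we get $2p_*x=0$. So $p_*x$ is $0$ or $\eta^3$.

The collapse $q:\mathbb{CP}^2\to S^4$ satisfies $\eta\circ q=0$. Therefore $x\circ q:\Sigma^\infty\mathbb{CP}^2\to\Sigma MTSO(5)$ lifts through $s$. The adjoint of a lift is a map
$$y:\mathbb{CP}^2\longrightarrow\Omega_0^\infty MTSO(4).$$

Let $\kappa_{L_2}$ be the rational class on $\Omega^\infty MTSO(4)$ representing the fibre integral of the second Hirzebruch class. It comes from $u\,L_2\in H^4(MTSO(4);\mathbb Q)$, which is pulled back along $s$. Consequently
$$\langle y^*\kappa_{L_2},[\mathbb{CP}^2]\rangle=\pm\sigma(M)=\pm8.$$

**Step 3: realisation by a bundle.** A homology isomorphism induces an isomorphism on oriented bordism, and translation between components preserves $\kappa_{L_2}$. So every integer multiple of the bordism class of $y$ is represented by a smooth bundle $F_g\to E\to B^4$, for some $g$, with $B$ closed, connected and oriented. The signature theorem gives
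$$\sigma(E)=\sigma(B)\,\sigma(F_g)+\langle\kappa_{L_2},[B]\rangle.$$
Thus every multiple of 8 occurs as a defect. ∎
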